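\documentclass[aps,prd]{revtex4-2}
\usepackage{amsmath}

\begin{document}
\title{Measurement Process In An Interacting Two-Barrier System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum point contact (QPC) which observes an external electron with two possible positions causes a damping and an energy shift of that electron. For arbitrary barriers these have been known only when the carriers in the detector are independent. We find them for a strongly interacting detector, a contact in a Luttinger liquid or between fractional quantum Hall edges, at zero temperature and with interaction parameter $0<g<1/2$. The result is in closed form and holds to all orders in each of the two barriers. For barriers below a fixed strength we show that the error stays bounded however long the observation lasts. For higher barriers the formula has an analytic continuation, whose validity we do not prove.

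The energy shift can depend on the direction of the current, while the damping does not. When the two barriers have the same reflection phase, the damping is an integral of the dc current over the barrier strength, and it equals the rate at which the current distinguishes the two positions.
\end{abstract}
\maketitle

\section{Introduction}

A quantum point contact (QPC) placed next to a pair of quantum dots is a detector for the position of an electron on the dots~\cite{field}. Each position, L or R, sets up its own barrier in the contact, and the current tells which barrier is present. The price of this information is a loss of coherence between the two positions. Buks et al.~\cite{buks} saw it as a reduced contrast in an interferometer.

Stodolsky~\cite{sto} described the process by one complex number,
\begin{equation}\label{sto}
\Lambda=i\,(flux)\,\langle i|1-S_LS_R^\dagger|i\rangle ,
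\end{equation}
built from the one-particle S matrices of the two barriers. Its imaginary part is the damping rate $D$, and its real part is an energy induced by the observation. By keeping all phases he found damping by barriers which pass equal currents, as well as effects which depend on the direction of the current. Averin and Sukhorukov~\cite{as} later treated the probing electrons as a Fermi sea. At zero temperature and detector voltage $V_d$, with $\hbar=1$, they obtain
\begin{equation}\label{as}
D=-\frac{eV_d}{2\pi}\ln|t_Lt_R^*+r_Lr_R^*|
\end{equation}
in terms of the transmission and reflection amplitudes.

Both formulas suppose that the carriers scatter independently. This fails in a Luttinger liquid or at a fractional quantum Hall edge~\cite{kf}. For such detectors the damping has been found to second order in the coupling to the dot~\cite{ngu}, or to second order in the tunneling amplitude~\cite{sko}. Exact results exist when a single barrier height is involved. They give the current~\cite{fls,blz}, its statistics~\cite{sw}, and the overlap of the outgoing state with the state for no barrier~\cite{bou}. We know of none for two different barriers, which is what a measurement requires.

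Here we solve the two-barrier problem for the interacting detector. This is possible because, once a neutral factor is removed, the outgoing state depends on the barrier amplitude but not on its complex conjugate. Unitarity then fixes the overlap for two barriers in terms of a function belonging to one. The Taylor coefficients of that function are taken from Bazhanov, Lukyanov and Zamolodchikov~\cite{blz}. The rest of the derivation is given in full.

As in ref~\cite{sto}, we describe the external electron by its $2\times2$ density matrix $\rho$. We neglect tunneling between the dots during the observation. The diagonal elements are then conserved, and $\rho_{LR}$ is multiplied by
\begin{equation}\label{z}
Z=\langle0|S_R^\dagger S_L|0\rangle ,
\end{equation}
where $|0\rangle$ is the incoming state of the detector and the $S$'s are now many-body operators. We shall show that $Z\approx\exp(i\int\Lambda\,dt)$ for a long observation. The damping is $D={\rm Im}\,\Lambda$ and the induced energy is $V_z^{ind}={\rm Re}\,\Lambda$.

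\section{Influence of the Detector}

{\it Model-}\quad Backscattering at the contact involves one free boson $\varphi$, with Hamiltonian $H_0\ge0$ and ground state $|0\rangle$~\cite{kf}. The operators $\psi_\pm=\,:\!e^{\pm i\varphi}\!:$ raise and lower the number $Q$ of backscattered quasiparticles, which we call the charge. Their correlations vanish unless $\sum\sigma_j=0$, in which case
\begin{equation}\label{cor}
\langle\psi_{\sigma_1}(t_1)\cdots\psi_{\sigma_m}(t_m)\rangle=\prod_{j<k}\,[i(t_j-t_k)+0]^{2g\sigma_j\sigma_k}.
\end{equation}
For a Laughlin state $g$ is the filling factor. We assume $0<g<1/2$, which includes the case $g=1/3$.

With the external electron on dot $a=L,R$ we have $S_a={\rm T}\exp(-i\int H_a\,dt)$, where
\begin{equation}\label{ham}
H_a(t)=h(t/\tau)\left[\lambda_ae^{-i\omega t}\psi_+(t)+\lambda_a^*e^{i\omega t}\psi_-(t)\right]
\end{equation}
and $\omega=geV_d>0$. The modulus of $\lambda_a$ is the strength of the barrier, and its phase is the reflection phase $\eta_a$ of ref~\cite{sto}. Forward scattering, which gives the overall phase $\phi$ of that reference, is not included.

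The function $h$ turns the contact on and off, so that the observation lasts a time of order $\tau$. We take $h$ real and rapidly decreasing, with $|h|\le1$, and with a Fourier transform which vanishes outside $[-1,1]$. A long rectangular pulse with smoothed edges can be arranged to have these properties.

{\it Result-}\quad Introduce dimensionless amplitudes and their products,
\begin{equation}\label{u}
u_a=\frac{2\pi}{\Gamma(g)}\Big(\frac2\omega\Big)^{1-g}\lambda_a,\qquad x_a=|u_a|^2,\qquad y=u_Lu_R^*,
\end{equation}
the phase $q=e^{i\pi g}$, and the function
\begin{equation}\label{phi}
\Phi(x)=\sum_{n\ge1}a_nx^n,\qquad a_n=\frac{\Gamma(ng)\,\Gamma(n-ng-\frac12)}{4\sqrt\pi\,n!}.
\end{equation}
The series converges for $|x|<x_c=g^{-g}(1-g)^{g-1}$. The formula which replaces Eq.~(\ref{sto}) is
\begin{equation}\label{lam}
\Lambda(u_L,u_R)=\frac{i\omega}{2\pi}\left[\Phi(q^{-1}x_L)+\Phi(qx_R)-\Phi(qy)-\Phi(q^{-1}y)\right].
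\end{equation}

Its precise meaning is the following. Let $\|u\|$ be the largest modulus of the amplitudes. There are constants $u_0>0$ and $C$, depending only on $g$ and $h$, such that
\begin{equation}\label{main}
\left|\,\ln Z-i\int dt\;\Lambda\big(h(t/\tau)u_L,\,h(t/\tau)u_R\big)\right|\le C\|u\|^2
\end{equation}
whenever $\|u\|\le u_0$ and $\omega\tau\ge20$. The integral is proportional to $\tau$, while the error is bounded independently of $\tau$.

Eq.~(\ref{main}) also holds if each $u_a^*$ is replaced by an independent complex number $\tilde u_a$, with $S_R^\dagger$ read as $S_R^{-1}$. By Cauchy's estimates it therefore gives the long-time limit of every order of perturbation theory.

The next two sections establish these statements. The letter $C$ denotes various constants depending only on $g$ and $h$.

\section{The Outgoing State}

We write $S(u,\tilde u)={\rm T}\exp\int A\,dt$, where $A=A_++A_-$ and
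\begin{equation}
A_+=-i\lambda\,h(t/\tau)e^{-i\omega t}\psi_+,\qquad A_-=-i\tilde\lambda\,h(t/\tau)e^{i\omega t}\psi_- .
\end{equation}
The ``order'' of a term is its total degree in the amplitudes. An identity between power series which holds for $\tilde u=u^*$ holds for independent $\tilde u$ as well.

{\it Convergence-}\quad For $m$ points of total charge zero, the modulus of Eq.~(\ref{cor}) is
\begin{equation}
W=\prod_{j<k}|t_j-t_k|^{2g\sigma_j\sigma_k}.
\end{equation}
We bound it by Onsager's argument~\cite{ons}. Let $d_j$ be the distance from $t_j$ to its nearest neighbor. Regard the points as charges in a plane, and spread each over a circle of radius $d_j/2$. The mutual energies do not change, and the total energy of a neutral system is non-negative. This says that $W\le\prod_j(2/d_j)^g$.

Now order the points, and call the gaps between them $\Delta_k$. Each $d_j^{-g}$ is at most the sum of $\Delta^{-g}$ over the adjacent gaps, so
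\begin{equation}\label{ons}
W\le2^{gm}\sum_\alpha\prod_{k=1}^{m-1}\Delta_k^{-\alpha_k},\qquad \alpha_k\in\{0,g,2g\},\qquad\sum_k\alpha_k=mg ,
\end{equation}
with at most $2^m$ terms in the sum. Every term is locally integrable, since $2g<1$.

Substitute $t=\tau\tan\theta$. Then $|h(t/\tau)|\,dt\le C\tau\,d\theta$, and each gap in $t$ is at least $\tau$ times the gap in $\theta$. Dirichlet's integral over the ordered $\theta$'s bounds the part of $Z$ of order $m$ by
\begin{equation}
\frac{\left[C\|u\|(\omega\tau)^{1-g}\right]^m}{\Gamma(m-mg+1)} .
\end{equation}
Thus $Z$ is an entire function of the four amplitudes, and
\begin{equation}\label{apr}
|Z|\le e^{C\omega\tau}\qquad{\rm for}\quad\|u\|\le1 .
\end{equation}
The same estimate shows that all vacuum expectation values of products of the integrated operators used below converge absolutely. We work on the states which such products create from $|0\rangle$.

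{\it Energy Transfer-}\quad Consider an integrated product of $m$ factors $A_\pm$ with net charge $Q$. A time translation by $s$ multiplies it by $e^{iQ\omega s}$ and shifts each of the $m$ functions $h$. By our assumption on the Fourier transform of $h$, the operator therefore changes the energy by $Q\omega$, to within $m/\tau$. Put
\begin{equation}
M=2\lfloor\omega\tau/20\rfloor .
\end{equation}
Since $H_0\ge0$ and $M/\tau<\omega$, an operator of order $m$ and negative charge annihilates every state of energy at most $k/\tau$, provided $m+k\le M$.

We call a power series of neutral states ``soft'' if its coefficients of order $k$ have energy at most $k/\tau$. The vacuum is soft, and neutral operators take soft states into soft states. The sign $\simeq$ will mean equality through order $M$.

{\it Commutators-}\quad The response of $S$ to a change of $\tilde u$ is
\begin{equation}\label{j}
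J\equiv S^{-1}\tilde u\,\partial_{\tilde u}S=\sum_{m\ge0}\int_{t_0>\cdots>t_m}[\cdots[A_-(t_0),A(t_1)],\cdots,A(t_m)] .
\end{equation}
We evaluate the commutators as in ref~\cite{blz}. By Eq.~(\ref{cor}), for $t>t'$,
\begin{equation}
\psi_\sigma(t)\psi_{\sigma'}(t')=q^{2\sigma\sigma'}\psi_{\sigma'}(t')\psi_\sigma(t).
\end{equation}
Let $\sigma_0=-1,\sigma_1,\dots,\sigma_m$ be the charges in a term of Eq.~(\ref{j}), and let $c_k=-(\sigma_0+\cdots+\sigma_{k-1})$. The $k$th commutator equals the ordinary product times
\begin{equation}\label{fac}
1-q^{2c_k\sigma_k}=-2i\sigma_k\,q^{c_k\sigma_k}\sin\pi gc_k .
\end{equation}
This vanishes when $c_k=0$. Now $c_1=1$, and $c_k$ moves in unit steps. Hence only terms with $c_1,\dots,c_m\ge1$ survive, and none of these has positive total charge. We may write
\begin{equation}
J=I(x)+J_-,\qquad I(x)=\sum_{n\ge1}x^nI_n,\qquad x=u\tilde u,
\end{equation}
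where $I$ is neutral and all terms of $J_-$ have negative charge.

In the neutral terms, Wick's theorem gives $q^{-n}WX$ for the ordered product of the $2n$ $\psi$'s, with $X=\,:\!\exp[i\sum_j\sigma_j\varphi(t_j)]\!:$. The phase $q^{-n}$ cancels the phases in Eq.~(\ref{fac}), since $\sum c_k\sigma_k=n$. With $\Delta_k=t_{k-1}-t_k$ and $\ell=\sum_kc_k\Delta_k$ we obtain
\begin{equation}\label{in}
x^nI_n=(2i)^{2n-1}(\lambda\tilde\lambda)^n\sum_\sigma\prod_{k=1}^{2n-1}\sin\pi gc_k\int dt_0\int_{\Delta>0}d^{2n-1}\Delta\;e^{i\omega\ell}\,W X\prod_{j=0}^{2n-1}h(t_j/\tau).
\end{equation}
The sum is over the neutral sequences with $c_1,\dots,c_{2n-1}\ge1$.

{\it Factorization-}\quad Define a neutral operator series $N(x)$ by
\begin{equation}\label{n}
xN'(x)=N(x)I(x),\qquad N(0)=1 .
\end{equation}
Then $\tilde u\,\partial_{\tilde u}(SN^{-1})=SJ_-N^{-1}$. Through order $M$ the right side annihilates soft states. So therefore does every coefficient of $SN^{-1}$ which is accompanied by a positive power of $\tilde u$. What remains is the value at $\tilde u=0$, and for any soft $v$ we have
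\begin{equation}\label{out}
Sv\simeq E(u)N(x)v,\qquad E(u)=S(u,0)=\sum_{n\ge0}u^nE_n .
\end{equation}
Here $E_n$ has charge $n$. Apart from the neutral factor $N$, the outgoing state is independent of $\tilde u$. (This form was suggested by the Gauss factorization of quantum affine R matrices~\cite{kt}, which we do not need to use.)

{\it Unitarity-}\quad Insert Eq.~(\ref{out}) for each barrier into Eq.~(\ref{z}). Only terms of equal charge have an overlap, so
\begin{equation}\label{zb}
Z\simeq\langle0|N^\dagger(x_R)B(y)N(x_L)|0\rangle,\qquad B(y)=\sum_{n\ge0}y^nE_n^\dagger E_n .
\end{equation}
In $N^\dagger(x)$ the adjoint is taken of the coefficients only.

For equal barriers, $S^\dagger S=1$ gives $\langle v'|N^\dagger(x)B(x)N(x)|v\rangle\simeq\langle v'|v\rangle$ for all soft $v$ and $v'$. This holds for each power of $x$ separately, so we may put $x=y$ in it. Choose $|v\rangle=N(y)^{-1}N(x_L)|0\rangle$ and $\langle v'|=\langle0|N^\dagger(x_R)N^\dagger(y)^{-1}$. The left side becomes Eq.~(\ref{zb}), and we find
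\begin{equation}\label{four}
Z\simeq\langle0|N^\dagger(x_R)\,N^\dagger(y)^{-1}N(y)^{-1}N(x_L)|0\rangle .
\end{equation}
All charged operators have now disappeared. The four factors will give the four terms of Eq.~(\ref{lam}).

\section{The Neutral Factor}

It remains to show that on soft states $N$ is a large c-number times an operator of order one. Let $2n\le m\le M$, and let $\Pi$ project on the neutral states of energy at most $\epsilon=m/\tau$. We shall find that
\begin{equation}\label{split}
I_n=-\frac\omega{2\pi}\,na_nq^{-n}\int dt\,h(t/\tau)^{2n}+\delta I_n,\qquad\|\Pi\,\delta I_n\Pi\|\le C^nm .
\end{equation}

{\it Low Energies-}\quad On neutral states
\begin{equation}
\varphi(t)=\sqrt{2g}\int_0^\infty\frac{d\nu}{\sqrt\nu}\left(b_\nu e^{-i\nu t}+b_\nu^\dagger e^{i\nu t}\right),\qquad H_0=\int_0^\infty d\nu\,\nu\,b_\nu^\dagger b_\nu .
\end{equation}
The annihilation part of $X$ is $e^{ib(f)}$, where $b(f)=\int d\nu\,f(\nu)b_\nu$ and $f=\sqrt{2g/\nu}\sum_j\sigma_je^{-i\nu t_j}$.

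Keep $t_0$ real, but allow the gaps a common complex phase. Then $|t_j-t_0|\le|\ell|$. Summation by parts gives
\begin{equation}
\sum_j\sigma_je^{-i\nu t_j}=\sum_kc_k\left(e^{-i\nu t_k}-e^{-i\nu t_{k-1}}\right),
\end{equation}
so that $f=e^{\nu|\ell|}f_1$ with $|f_1|\le\sqrt\nu\,|\ell|$. Only modes with $\nu\le\epsilon$ are occupied in the range of $\Pi$, and by the Schwarz inequality
\begin{equation}
\|b(f_1)\Pi\|^2\le\epsilon\int_0^\epsilon\frac{d\nu}\nu|f_1|^2\le\epsilon^2|\ell|^2 .
\end{equation}
Now $b(f)=e^{-|\ell|H_0}b(f_1)e^{|\ell|H_0}$, and $b$ does not lead out of the range of $\Pi$. It follows that
\begin{equation}
\|(e^{ib(f)}-1)\Pi\|\le e^{\epsilon|\ell|}(e^{\epsilon|\ell|}-1)\le e^{2\epsilon|\ell|}-1 .
\end{equation}
The creation part of $X$ obeys the adjoint bound.

By Bernstein's inequality all derivatives of $h$ are at most one on the real axis. Hence $|h(t_j/\tau)-h(t_0/\tau)|\le e^{|\ell|/\tau}-1$. Multiplying these estimates, we have
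\begin{equation}\label{est}
\Big\|\Pi\Big[X\prod_jh(t_j/\tau)-h(t_0/\tau)^{2n}\Big]\Pi\Big\|\le|h(t_0/\tau)|\left(e^{\kappa|\ell|}-1\right),\qquad\kappa=\frac{5m}\tau\le\frac\omega2 .
\end{equation}

{\it Rotation-}\quad Take a matrix element of Eq.~(\ref{in}) between two of our states in the range of $\Pi$, and replace $e^{i\omega\ell}$ by $e^{i\Omega\ell}$. By absolute convergence it is analytic for ${\rm Im}\,\Omega>0$ and continuous up to the real axis.

When both the real and the imaginary part of $\Omega$ exceed $\kappa$, Eq.~(\ref{est}) allows us to turn all the gaps together, $\Delta_k\to i\Delta_k$. The turned integral is analytic for ${\rm Re}\,\Omega>\kappa$, so the two integrals also agree at $\Omega=\omega$. Since $W$ is homogeneous of degree $-2gn$, the rotation produces a factor $i^{2n-1}q^{-n}$, and it changes $e^{i\omega\ell}$ into $e^{-\omega\ell}$.

We define $\delta I_n$ as the contribution of the square bracket in Eq.~(\ref{est}). To bound it, use
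\begin{equation}
e^{-\omega\ell}(e^{\kappa\ell}-1)\le\frac{4\kappa}\omega\,e^{-\omega\ell/4},\qquad\ell\ge\sum_k\Delta_k .
\end{equation}
By Eq.~(\ref{ons}) the integral of $e^{-\omega\ell/4}W$ over the gaps is at most $C^n\omega^{1-2n+2ng}$. The integral over $t_0$ gives $C\tau$, and there are fewer than $4^n$ sequences $\sigma$. The powers of $\omega$ cancel against Eq.~(\ref{u}), leaving $C^n\kappa\tau$. This is the bound in Eq.~(\ref{split}).

{\it The c-Number-}\quad The remaining part of $x^nI_n$ is
\begin{equation}\label{cnum}
-2^{2n-1}q^{-n}(\lambda\tilde\lambda)^n\,\omega^{1-2n+2ng}K_n\int dt\,h(t/\tau)^{2n},
\end{equation}
where
\begin{equation}\label{k}
K_n=\sum_\sigma\prod_{k=1}^{2n-1}\sin\pi gc_k\int_{\Delta>0}d^{2n-1}\Delta\;e^{-\ell}\,W .
\end{equation}
These numbers are known from the one-barrier problem. Let $K_n(p)$ be Eq.~(\ref{k}) with $e^{-\ell}$ replaced by $e^{-2p\ell}$, and with each distance $s$ in $W$ replaced by $2\sinh(s/2)$. Eqs.~(2.22), (A.2) and (A.3) of ref~\cite{blz}, the last of which rests on ref~\cite{blz2}, state that for $0<g<1/2$ and $p\to\infty$
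\begin{equation}\label{blz}
\frac{\pi K_n(p)}{n\sin^{2n}\pi g}\sim\frac{\Gamma(ng)\,\Gamma(n-ng-\frac12)}{2\sqrt\pi\,n!}\,\Gamma(1-g)^{2n}\,p^{1-2n+2ng}.
\end{equation}
Rescaling the gaps by $2p$ and using dominated convergence, we have $K_n(p)\sim(2p)^{1-2n+2ng}K_n$. Therefore
\begin{equation}
K_n=\frac n\pi\left[\frac{2^{1-g}\pi}{\Gamma(g)}\right]^{2n}a_n .
\end{equation}
For $n=1$ this is the elementary value $\Gamma(1-2g)\sin\pi g$. Inserting it in Eq.~(\ref{cnum}) completes Eq.~(\ref{split}).

Eq.~(\ref{blz}) is used only to evaluate the $a_n$. The form of Eq.~(\ref{lam}) and the error bound do not depend on it.

{\it Summation-}\quad By Eqs.~(\ref{n}) and (\ref{split}),
\begin{equation}
N(x)=\exp\Big[-\frac\omega{2\pi}\int dt\,\Phi\big(q^{-1}h(t/\tau)^2x\big)\Big]\,\hat N(x).
\end{equation}
Here $x\hat N'=\hat N\,\delta I$ and $x(\hat N^{-1})'=-\delta I\,\hat N^{-1}$, with $\delta I=\sum x^n\delta I_n$. The four exponentials in Eq.~(\ref{four}) combine to give
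\begin{equation}
Z\simeq e^{i\int\Lambda\,dt}\;Y ,
\end{equation}
where $Y$ is the matrix element of Eq.~(\ref{four}) with $\hat N$ in place of $N$, truncated at order $M$.

In the terms of $Y$ of degree $k$ in $x_L,x_R,y$, every intermediate state has energy at most $2k/\tau$. We may therefore apply Eq.~(\ref{split}) with $m=2k$. Each of the four factors is then majorized by the solution of $xF'=F\sum_n2kC^nx^n$ with $F(0)=1$, which is $(1-Cx)^{-2k}$. The part of $Y$ of degree $k$ is thus at most
\begin{equation}
\binom{9k-1}{k}\left(C\|u\|^2\right)^k\le\left(2^9C\|u\|^2\right)^k .
\end{equation}
Hence there is a $u_1<1$, independent of $\tau$, such that $|Y-1|\le C\|u\|^2\le1/2$ for $\|u\|\le u_1$.

Finally we must control the orders beyond $M$. For $\|u\|\le u_1$ we have $|\int\Lambda\,dt|\le C\omega\tau$. Together with Eq.~(\ref{apr}), this shows that $Ze^{-i\int\Lambda\,dt}-Y$ is analytic there and bounded by $e^{C\omega\tau}$. It has no terms of order $M$ or less, so by Schwarz's lemma
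\begin{equation}
\left|Ze^{-i\int\Lambda\,dt}-Y\right|\le e^{C\omega\tau}\left(\|u\|/u_1\right)^{M}\le\left(C\|u\|\right)^M .
\end{equation}
In the last step we used $M\ge\omega\tau/20$. Since $M\ge2$, the right side is at most $C\|u\|^2$ for $\|u\|$ below a suitable $u_0$. Thus $Ze^{-i\int\Lambda\,dt}=1+O(\|u\|^2)$ uniformly in $\tau$, which is Eq.~(\ref{main}).

\section{Damping}

The damping involves $\Phi$ only through the combination
\begin{equation}\label{g}
G(y)=\Phi(qy)+\Phi(q^{-1}y)=\sum_{n\ge1}b_ny^n ,
\end{equation}
where, by the reflection formula for $\Gamma$,
\begin{equation}\label{b}
b_n=2a_n\cos\pi gn=(-1)^{n-1}\frac{\sqrt\pi\,\Gamma(ng)}{2\,n!\,\Gamma(\frac32-n+ng)} .
\end{equation}
The imaginary part of Eq.~(\ref{lam}) is then
\begin{equation}\label{dam}
D=\frac\omega{4\pi}\left[G(x_L)+G(x_R)-2\,{\rm Re}\,G(y)\right]=\frac\omega{4\pi}\sum_{n\ge1}b_n\,|u_L^n-u_R^n|^2 .
\end{equation}
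Note that mixed terms such as $x_Ly$ or $x_Lx_R$, which charge conservation would allow, are absent to all orders. For $g=1/3$ the first coefficients are $b_1\approx2.10$, $b_2\approx-0.108$ and $b_3=-1/24$.

The term $n=1$ is the golden rule result
\begin{equation}
D\approx\frac{\pi\,\omega^{2g-1}}{\Gamma(2g)}\,|\lambda_L-\lambda_R|^2 ,
\end{equation}
which has the form found in ref~\cite{sko}. For nearly equal barriers $u_L\approx u_R$, Eq.~(\ref{dam}) is proportional to $\sum n^2b_nx^n$. We shall see that this is the shot noise, as one expects from the weak coupling theory~\cite{ngu}.

Although our derivation requires $g<1/2$, the $b_n$ make sense beyond it, and this permits two checks. At $g=1$ we find $G=\ln(1+y)$. With $u=r/t$, Eq.~(\ref{dam}) then becomes Eq.~(\ref{as}). At $g=1/2$ the series sums to
\begin{equation}
G(y)=\int_0^1d\xi\,\ln\left(1+\frac{y^2}{4\xi^2}\right).
\end{equation}
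Here the model is equivalent to free fermions with $|r/t|=4\pi|\lambda|^2/E=|u|^2/2\xi$ at energy $E=\xi\omega$~\cite{cfw}. Eq.~(\ref{dam}) is then Eq.~(\ref{as}) applied energy by energy.

Stodolsky's observation that equal currents do not prevent a measurement survives the interaction. For $x_L=x_R=x$ and $\Delta\eta=\eta_L-\eta_R$ we have
\begin{equation}
D=\frac\omega{2\pi}\sum_{n\ge1}b_nx^n\,(1-\cos n\Delta\eta).
\end{equation}

\section{Energy Shift}

The real part of Eq.~(\ref{lam}) gives
\begin{equation}\label{rea}
V_z^{ind}=\frac\omega{2\pi}\sum_{n\ge1}\left[a_n\,(x_L^n-x_R^n)\sin\pi gn+b_n|y|^n\sin n\Delta\eta\right].
\end{equation}
The first term is a difference of two energies, one for each barrier. For $g=1/3$ every third order is missing from it. The second term belongs to the pair of barriers and cannot in general be written as such a difference.

No ultraviolet cutoff enters either term. Both begin as $V_d^{2g-1}$, so that the induced energy falls as the voltage is raised. For independent carriers Eq.~(\ref{sto}) gives a shift proportional to $V_d$.

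\section{Dependence on Current Direction}

Eq.~(\ref{cor}) is unchanged when $\psi_+$ and $\psi_-$ are exchanged. Reversing the voltage in Eq.~(\ref{ham}) is therefore the same as conjugating both amplitudes, which reverses $\Delta\eta$. The differences between the two directions are
\begin{equation}\label{dif}
\Delta D=0,\qquad\Delta V_z=\frac\omega\pi\sum_{n\ge1}b_n|y|^n\sin n\Delta\eta .
\end{equation}
The second of these extends the directional energy shift of ref~\cite{sto} to the interacting detector. The directional damping found there is proportional to $\sin\Delta\phi$, and so requires the forward phase which we have left out. Eq.~(\ref{dif}) shows that interactions do not generate it from the reflection phases alone.

\section{Nature of the Current}

Let ${\cal P}_a(Q)$ be the probability that $Q$ quasiparticles are backscattered when the electron is on dot $a$. The observed distribution is the mixture $\rho_{LL}{\cal P}_L+\rho_{RR}{\cal P}_R$ of ref~\cite{sto}, but its components are no longer binomial.

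To find them, take equal barriers in Eq.~(\ref{z}) and replace $u_L,\tilde u_L$ by $e^su_L,e^{-s}\tilde u_L$. This weights the outgoing states by $e^{sQ}$. It leaves $x_L$ alone and multiplies $y$ by $e^s$. As long as the rescaled amplitudes stay below $u_0$, Eq.~(\ref{main}) gives
\begin{equation}\label{fcs}
\ln\sum_Q{\cal P}_a(Q)e^{sQ}=\frac\omega{2\pi}\int dt\left[G(e^sh^2x_a)-G(h^2x_a)\right]+O(1).
\end{equation}
This special case is the known result of Saleur and Weiss~\cite{sw}. The mean backscattering rate $\dot Q=(\omega/2\pi)\,xG'(x)$ is that of ref~\cite{fls}, and the noise is $(\omega/2\pi)\sum n^2b_nx^n$.

The same function $G$ thus governs the current and the damping. For $\Delta\eta=0$ we can eliminate it from Eq.~(\ref{dam}):
\begin{equation}\label{cur}
D=\int_{\lambda_m}^{|\lambda_L|}\frac{d\lambda}\lambda\,\dot Q(\lambda)-\int_{|\lambda_R|}^{\lambda_m}\frac{d\lambda}\lambda\,\dot Q(\lambda),\qquad\lambda_m=\sqrt{|\lambda_L\lambda_R|}.
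\end{equation}

We may also ask how much of the lost coherence can be recovered as information from the current. Following ref~\cite{as}, define the measurement rate $D_m$ as the decay rate of the overlap of the two distributions. The Schwarz inequality, applied first within each charge sector and then to the sum over sectors, gives
\begin{equation}\label{sch}
|Z|\le\sum_Q\sqrt{{\cal P}_L(Q){\cal P}_R(Q)}\le\Big[\sum_Q{\cal P}_L(Q)e^{sQ}\sum_Q{\cal P}_R(Q)e^{-sQ}\Big]^{1/2}.
\end{equation}
Choose $e^s=|u_R/u_L|$, so that $e^sx_L=e^{-s}x_R=|y|$. Eq.~(\ref{fcs}) applies if $|u_L|^2/|u_R|$ and $|u_R|^2/|u_L|$ are also below $u_0$. For $\Delta\eta=0$ both ends of Eq.~(\ref{sch}) are then $\exp[-\int D\,dt+O(1)]$, and so $D_m=D$. The interacting detector is quantum limited, to all orders in the two barriers.

The ${\cal P}_a$ do not depend on the phases. For general $\Delta\eta$ the damping which leaves no trace in the count is therefore
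\begin{equation}
D-D_m=\frac\omega{2\pi}\sum_{n\ge1}b_n|y|^n(1-\cos n\Delta\eta).
\end{equation}

\section{Strong Barriers}

Lowering the voltage increases $|u_a|$, and eventually takes us out of the range of Eq.~(\ref{main}). The function $\Lambda$ itself is easily continued. Writing $a_n$ as a beta integral and summing over $n$ gives
\begin{equation}
\Phi(x)=\frac12\int_0^1dv\;\frac{1-\sqrt{1-x\,v^g(1-v)^{1-g}}}{v\,(1-v)^{3/2}} ,
\end{equation}
a representation similar to one known for the current~\cite{fs}. It is analytic except on the cut $x\ge x_c$. If $|\Delta\eta|<\pi g$, none of the four arguments in Eq.~(\ref{lam}) meets the cut, whatever the strengths of the barriers.

In the same sector, with $0<{\rm Re}\,s<1$,
\begin{equation}
G(y)=\int\frac{ds}{2\pi i}\,\frac{\sqrt\pi\,\Gamma(1-s)\Gamma(gs)}{2s\,\Gamma(\frac32-s+gs)}\,y^s .
\end{equation}
Closing the contour to the right gives Eq.~(\ref{g}). For $|y|>x_c$ we close it to the left. The double pole at $s=0$ gives a logarithm and a constant, which cancel in Eq.~(\ref{dam}). When both $x_a$ exceed $x_c$, the poles at $s=-n/g$ leave
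\begin{equation}\label{dual}
D=\frac{eV_d}{4\pi}\sum_{n\ge1}b_n'\,\big|u_L^{-n/g}-u_R^{-n/g}\big|^2 ,
\end{equation}
where $b_n'$ is Eq.~(\ref{b}) with $g$ replaced by $1/g$. This is Eq.~(\ref{dam}) again, with electrons tunneling in place of quasiparticles, as the duality of the current~\cite{fls,fs} would suggest. Its first term varies as $V_d^{2/g-1}$, the power found for electron tunneling in ref~\cite{sko}. For $g=1/3$ the damping would thus rise as $V_d^5$, pass through a maximum, and fall as $V_d^{-1/3}$.

We stress that we have not proved that the long-time limit follows this continuation beyond $u_0$, and we have not tried to evaluate $u_0$. Half of the statement does follow from earlier work. If the counting statistics of ref~\cite{sw} is used at all couplings, Eq.~(\ref{sch}) shows that for $\Delta\eta=0$ the continued formula is a lower bound on the damping.

\section{Conclusions and Applications}

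Eq.~(\ref{lam}) gives the damping and the energy shift of a two-state system observed by an interacting point contact. It goes beyond the independent carriers of refs~\cite{sto,as} and beyond the second-order treatments of refs~\cite{ngu,sko}. It is derived at zero temperature, for $g<1/2$, and for a slowly switched contact with $\|u\|\le u_0$. Finite temperature and a proof for strong barriers remain open.

The result could be tested in an arrangement like that of ref~\cite{buks}, with the detector at filling factor $1/3$. The fringe contrast is then governed by $D$ and the displacement of the fringes by $V_z^{ind}$. The strength $|\lambda|$ at each gate setting can be read from the backscattered current at high voltage. Eq.~(\ref{cur}) then predicts the damping at lower voltages from dc measurements alone, with no adjustable parameter. Reversing the voltage provides a separate test. According to Eq.~(\ref{dif}) the contrast should stay the same, while any change in the displacement of the fringes measures $\Delta\eta$.

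\end{document}
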